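\documentclass[twocolumn,prd,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title{Optimal strategies for stochastic background searches in large
pulsar timing arrays with unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The detection of a gravitational wave background by pulsar timing rests on
a false alarm probability $\alpha$ that should not depend on a noise model.
The most powerful test with this property, for any array and any signal
strength, compares a known cross-correlation statistic with its values under
sign flips of the individual pulsars. We determine the false dismissal
probability $\beta$ of this test for $N$ isotropically distributed pulsars.
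To leading order in $N$, the exponents $a=\ln(1/\alpha)$ and
$b=\ln(1/\beta)$ obey $b+\sqrt{ab}=H$, where $H$ is an explicit multiple of
$\sqrt N$. No noise-independent test does better. Every quadratic
cross-correlation statistic with a fixed threshold does strictly worse, even
when it is given the true noise: at equal $b$, its exponent $a$ is smaller
by at least a factor that reaches two for signal-dominated data. The
standard optimal statistic attains only $b=O(N^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays have opened the nanohertz band to gravitational wave
astronomy. A stochastic background correlates the timing residuals of
different pulsars according to the Hellings and Downs curve~\cite{HD}, and
there is now evidence for this pattern~\cite{NG15}. The evidence is
expressed as the probability that independent pulsars would imitate the
pattern by chance. It is therefore only as reliable as the assumptions made
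about the pulsars' own noise.

The standard tool for these searches is the optimal statistic of Anholm,
Ballmer, Creighton, Price and Siemens~\cite{Anholm}, which was later
implemented in the time domain~\cite{Chamberlin}. It maximizes the signal to
noise ratio, and it is the leading term of the log-likelihood ratio for a
weak signal. Van Haasteren, Allen and Romano~\cite{vHAR} showed that better
choices exist for realistic signals. Their Neyman-Pearson minimum-variance
(NPMV) statistic is the log-likelihood ratio with the autocorrelations
deleted. They also defined NPCC, the most powerful quadratic statistic that
uses only cross-correlations. It is known only numerically, and its shape
depends on the false alarm probability.

The thresholds for all of these statistics come from a noise
model~\cite{Hazboun}. Sky scrambles and phase shifts were introduced to
weaken this dependence~\cite{Cornish,Taylor}. More recently Grunthal and
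collaborators~\cite{Grunthal} proposed discarding the Fourier amplitudes
altogether, and Ditta and collaborators~\cite{Ditta} found the best
phase-only test in the weak signal limit. That test has $\pi^2/16$ of the
local efficacy of the optimal statistic, and it is exact only for circularly
symmetric Fourier coefficients. These works leave open how well one can do
without trusting the noise model, and whether doing so must cost
sensitivity.

In this paper we answer both questions for large arrays.
Section~\ref{sec:signal} describes the signal. In Section~\ref{sec:stat} we
identify the most powerful noise-independent test. This step is an
application of the theory of Lehmann and Stein~\cite{LS} (see
also~\cite{Koning}). Section~\ref{sec:law} contains the main result, the
sharp relation between the two error probabilities of that test.
Randomization tests are known to be consistent, and often to match
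parametric tests against local alternatives~\cite{Hoeffding52,Dobriban}.
Here both error probabilities are exponentially small and the number of
measurable signal modes grows with $N$, so a different argument is needed.
In Section~\ref{sec:compare} we prove that the test outperforms NPMV, NPCC
and the optimal statistic in large arrays. Section~\ref{sec:issues}
discusses real data, and we conclude in Section~\ref{sec:concl}.

\section{\label{sec:signal}The signal}

Let $s_i$ be the vector of timing residuals of pulsar $i=1,\dots,N$, with
the timing model projected out. The sampling is arbitrary. We expand the
background in a fixed number $d$ of functions of time, such as the sines and
cosines of the lowest frequencies, and write
\beq
s_i=U_i(e_i+e_i')+n_i .
\eeq
The matrix $U_i$ contains the sampled functions and the spectrum of the
background. The noise $n_i$ has covariance $C_i$. The pulsar terms $e_i'$
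are standard normal vectors in $\mathbb R^d$. The $n_i$ and $e_i'$ are
independent of one another and of the Earth terms $e_i$, which satisfy
\beq
\langle e_ie_j^T\rangle=\Gamma_{ij}I_d .
\eeq
All of these vectors are Gaussian with zero mean. Here $\Gamma_{ij}$ is the
Hellings and Downs curve for the pulsar directions $\hat p_i,\hat p_j$,
normalized as in~\cite{Anholm} so that $\Gamma_{ii}=1$. Its Legendre
expansion is~\cite{Gair,Roebber}
\begin{align}
\Gamma_{ij}&=\sum_{l\ge2}(2l+1)c_lP_l(\hat p_i\cdot\hat p_j),\nonumber\\
c_l&=\frac{3}{(l-1)l(l+1)(l+2)} .\label{eq:HD}
\end{align}

We whiten with the part of the covariance that is private to each pulsar,
$\Sigma_i=C_i+U_iU_i^T>0$, and define
\beq
x_i=\Sigma_i^{-1/2}s_i,\quad F_i=\Sigma_i^{-1/2}U_i,\quad K_i=F_i^TF_i .
\eeq
The $d\times d$ matrix $K_i$ measures the sensitivity of pulsar $i$. It
satisfies $0\le K_i\le I$, and $K_i=I$ when the background dominates the
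noise. Let $G$ be the positive semidefinite matrix with blocks
$G_{ij}=\Gamma_{ij}F_iF_j^T$, and let $G_{\rm d}$ be its block diagonal
part. We need three distributions for the collective vector $x$:
\begin{align}
\mathsf P_1&=\mathcal N(0,I+G),\qquad \mathsf P_0=\mathcal N(0,I),\nonumber\\
\mathsf P_{\rm c}&=\mathcal N(0,I+G_{\rm d}).
\end{align}
The first describes the signal. The usual null hypothesis
$\mathsf P_{\rm c}$ is a common uncorrelated red noise with the same
autocorrelations as the signal. The distribution $\mathsf P_0$ is the same
null hypothesis with half as much common power. We write
\beq
Q=G(I+G)^{-1},\qquad \Lambda(t)=\tfrac12\ln\det(I+tG),
\eeq
and denote the eigenvalues of $G$ by $\lambda_1\ge\lambda_2\ge\cdots$.

To describe \emph{large arrays} we draw the pulsars independently from a
fixed population. The direction $\hat p_i$ is uniform on the sky. The matrix
$K_i$ is independent of $\hat p_i$ and has any distribution whose mean
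$\bar K$ is positive definite. The pulsars may thus differ in noise, cadence
and time span. The scale of the problem is set by
\beq
H=\frac{\pi}{4}\sqrt{3N}\,\tr\bar K^{1/2}.
\label{eq:H}
\eeq
In Appendix~\ref{app:spec} we show that, as $N\to\infty$,
\begin{align}
\Lambda(t)/H&\to2\sqrt t\quad\text{for each }t>0,\label{eq:weyl}\\
\max_i\tr Q_{ii}&\to0 .\label{eq:lev}
\end{align}
The first limit says that of order $\sqrt N$ signal modes rise above the
noise. The second says that no such mode depends on a single pulsar.

Error probabilities always refer to a given array, and limits hold in
probability over the choice of array. In the proofs we may treat the limits
as deterministic, because every subsequence has a further subsequence on
which countably many of them hold almost surely. We will also use the fact
that if concave functions converge to a differentiable limit, so do their
derivatives. In particular $\Lambda'(t)/H\to1/\sqrt t$.

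\section{\label{sec:stat}Detection statistic}

\subsection{The optimal test}

Let $\mathcal H_0$ be the hypothesis that the pulsars are independent and
that each $s_i$ has the same distribution as $-s_i$. This allows any
spectrum, including a common one, and it allows non-stationary and
non-Gaussian noise. It contains $\mathsf P_0$ and $\mathsf P_{\rm c}$. We
call a test \emph{noise-independent} if its false alarm probability is at
most $\alpha$ for every distribution in $\mathcal H_0$.

For $\sigma\in\{\pm1\}^N$ let $\sigma x$ have blocks $\sigma_ix_i$. The set
of all $\sigma x$ is the orbit of $x$. The likelihood ratio of
$\mathsf P_1$ to $\mathsf P_0$ is
\beq
L(x)=e^{S(x)/2-\Lambda(1)},\qquad S(x)=x^TQx .
\eeq
The \emph{sign-flip test} claims a detection when $S(x)$ lies in the top
fraction $\alpha$ of the $2^N$ values $S(\sigma x)$. It randomizes at the
boundary so that this fraction is exactly $\alpha$.

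\result{1} \emph{For every array and every signal strength, the sign-flip
test has false alarm probability $\alpha$ throughout $\mathcal H_0$, and it
is the most powerful noise-independent test against $\mathsf P_1$. It is
also most powerful among the tests whose false alarm probability equals
$\alpha$ for all block diagonal Gaussian covariances.}\medskip

Under $\mathcal H_0$ the points of an orbit are equally likely, which proves
the first claim. The uniform distribution on a single orbit belongs to
$\mathcal H_0$. A noise-independent test therefore rejects with average
probability at most $\alpha$ on every orbit. Under $\mathsf P_1$ the points
of an orbit have probabilities proportional to $e^{S/2}$, so the
Neyman-Pearson lemma applied to each orbit proves the second claim.

For the last claim, the block diagonal Gaussians form a full-rank
exponential family. Their sufficient statistic $(x_ix_i^T)_{i\le N}$ is
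therefore complete~\cite{LR}, and it labels the orbit. A constant false
alarm probability then forces the orbit average of the test to equal
$\alpha$ almost everywhere, and the previous argument applies.

\subsection{Computational procedure}

Let $V$ be the covariance of the residuals under the signal hypothesis. The
diagonal blocks of $Q$ contribute the same amount at each point of an orbit.
Up to that constant,
\beq
S(\sigma x)=2\sum_{i<j}\sigma_i\sigma_jS_{ij},\quad
S_{ij}=-s_i^T(V^{-1})_{ij}\,s_j .
\label{eq:pairs}
\eeq
One computes the numbers $S_{ij}$ once. The $p$-value is the fraction of
sign vectors for which Eq.~(\ref{eq:pairs}) is at least as large as its
value at $\sigma=(1,\dots,1)$.

The sum $\sum_{i<j}S_{ij}$ is the NPMV statistic, which was introduced
in~\cite{vHAR} as an approximation to the likelihood ratio. With the
threshold taken from sign flips it is exactly optimal, and the same filter
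serves for every $\alpha$. A wrong model for $V$ reduces the power but
leaves the false alarm probability unchanged.

\section{\label{sec:law}False alarm and false dismissal probabilities}

Write $a=\ln(1/\alpha)$ and $b=\ln(1/\beta)$, where $\beta$ is the
probability of missing the signal $\mathsf P_1$. For $\bar a\ge0$ let
$y(\bar a)\in(0,1]$ be the solution of
\beq
y+\sqrt{\bar a\,y}=1,\quad\text{that is,}\quad \bar a=(1-y)^2/y .
\label{eq:y}
\eeq
This function is continuous and strictly decreasing.

\result{2} \emph{Let $N\to\infty$ with $\alpha\le1/2$ and
$a/H\to\bar a\in[0,\infty)$. The sign-flip test satisfies}
\beq
b/H\to y(\bar a).
\label{eq:main}
\eeq
\emph{Every test whose false alarm probability is at most $\alpha$ under the
single distribution $\mathsf P_0$ satisfies $\limsup b/H\le y(\bar a)$.}
\medskip

Equivalently, $b+\sqrt{ab}=H$ to leading order. The number of pulsars that
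is necessary and sufficient is therefore
\beq
N\simeq\frac{16\,b\,(\sqrt a+\sqrt b)^2}{3\pi^2(\tr\bar K^{1/2})^2}.
\label{eq:Nreq}
\eeq
At fixed $\alpha$ the best false dismissal probability is $e^{-H+o(H)}$. A
test can beat this law only by exceeding its stated false alarm probability
when the common noise has half the assumed power.

\subsection{\label{sec:bound}The bound on all tests}

We use the classical method of tilted distributions~\cite{Chernoff,Blahut}.
For $t=u^2\in(0,1]$ define
\beq
M=(1-t)G(I+tG)^{-1},\quad \mathsf T=\mathcal N(0,I+M).
\label{eq:M}
\eeq
Then $I+M=(I+G)(I+tG)^{-1}$. By Eq.~(\ref{eq:weyl}), the Kullback-Leibler
divergences of $\mathsf T$ from $\mathsf P_0$ and from $\mathsf P_1$ are
\begin{align}
\mathcal D_0&=(1-t)\Lambda'(t)-\Lambda(1)+\Lambda(t)\nonumber\\
&=H(1-u)^2/u+o(H),\label{eq:D0}\\
\mathcal D_1&=\Lambda(t)-t\Lambda'(t)=Hu+o(H).\label{eq:D1}
\end{align}
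Under $\mathsf T$ the two log-likelihood ratios have variances
$\frac12\tr M^2\le\Lambda'(t)/t$ and
$\frac12\tr[tG(I+tG)^{-1}]^2\le t\Lambda'(t)$. Both are $O(H)$.

Under $\mathsf T$ any test either rejects or accepts with probability at
least $1/2$. By the change of measure inequality~(\ref{eq:change}), the
first alternative implies $a\le\mathcal D_0+O(\sqrt H)$, and the second
implies $b\le\mathcal D_1+O(\sqrt H)$.

If $\bar a>0$, choose $y(\bar a)<u<1$. Then $(1-u)^2/u<\bar a$, so the first
alternative fails for large $N$, and $\limsup b/H\le u$. Now let $u$
decrease to $y(\bar a)$. If $\bar a=0$, choose $t=1$. Then
$\mathsf T=\mathsf P_0$, and the second alternative holds because
$\alpha\le1/2$. This proves the second part of Result~2.

\subsection{The sign-flip test attains the bound}

The threshold of the sign-flip test is random, and we must control it on
events of probability $e^{-O(H)}$. Fix $t\in(0,1)$, set $p=1/(1-t)$ and
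$w=p-1$, and define
\beq
Z(x)=2^{-N}\sum_\sigma L(\sigma x)^{1/p}.
\eeq
Suppose that $L(x)^{1/p}\ge Z(x)/\alpha$. By Markov's inequality on the
orbit, at most a fraction $\alpha$ of the values $S(\sigma x)$ reach $S(x)$,
so the test rejects. Hence
\begin{align}
\beta&\le\big\langle(Z/\alpha L^{1/p})^w\big\rangle_1
=\alpha^{-w}\langle L^{1/p}Z^w\rangle_0\nonumber\\
&=\alpha^{-w}\langle Z^p\rangle_0 .
\label{eq:beta}
\end{align}
The subscripts refer to $\mathsf P_1$ and $\mathsf P_0$. The last step uses
the invariance of $\mathsf P_0$ and $Z$ under flips.

To separate the pulsars we introduce an auxiliary vector
$g\sim\mathcal N(0,G/p)$ with blocks $g_i$. A Gaussian integration gives
\beq
L(x)^{1/p}=e^{t\Lambda(1)}\big\langle e^{g\cdot x-p|g|^2/2}\big\rangle_g .
\eeq
The average over signs replaces $e^{g\cdot x}$ by
$\prod_i\cosh(g_i\cdot x_i)$. The $x_i$ are independent standard normal
vectors under $\mathsf P_0$, so Minkowski's integral inequality yields
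\beq
\langle Z^p\rangle_0^{1/p}\le
e^{t\Lambda(1)}\Big\langle\prod_i\psi(|g_i|)\Big\rangle_g ,
\label{eq:mink}
\eeq
where, for a standard normal variable $\xi$,
\beq
\psi(v)=e^{-pv^2/2}\langle\cosh^p(v\xi)\rangle^{1/p}.
\eeq

We need two properties of $\psi$. First, expansion at the origin gives
$\psi(v)=1-wv^2/2+O(v^4)$. Second, $\psi$ decreases for $v\ge0$. To see
this, let $\chi(z)=\cosh^p(z)/\cosh(pz)$. This function is even, and it
decreases for $z>0$ because $(\ln\chi)'=p(\tanh z-\tanh pz)$. Shifting the
Gaussian variable gives
\beq
\psi(v)^p=\big\langle\chi\big(v\,|\xi+pv|\big)\big\rangle ,
\eeq
and $v|\xi+pv|$ is stochastically increasing in $v$.

Take any $0<w'<w$. Choose $v_0>0$ such that $\psi(v)\le1-w'v^2/2$ on
$[0,v_0]$, and put $q=w'v_0^2/2$, which lies in $(0,1)$. Then
\beq
\psi(v)\le1-q+q\,e^{-w'v^2/2q}\quad\text{for all }v\ge0 .
\label{eq:mix}
\eeq
For $v\le v_0$ this follows from $e^{-z}\ge1-z$. For $v\ge v_0$ it follows
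from $\psi(v)\le\psi(v_0)\le1-q$.

The right side of Eq.~(\ref{eq:mix}) is an average over keeping a pulsar
with probability $q$. Let $\eta_i$ be independent variables that equal $1$
with probability $q$ and $0$ otherwise. Let $D$ be block diagonal with
blocks $(\eta_i/q)I$. Inserting Eq.~(\ref{eq:mix}) and integrating over $g$
gives, with $\gamma=w'/p$,
\beq
\Big\langle\prod_i\psi(|g_i|)\Big\rangle_g\le
\big\langle\det(I+\gamma G^{1/2}DG^{1/2})^{-1/2}\big\rangle_\eta .
\eeq
The problem is now reduced to a determinant for a randomly thinned array.
In Appendix~\ref{app:thin} we show that thinning costs nothing at leading
order: for fixed $\gamma$ and $q$,
\beq
\big\langle\det(I+\gamma G^{1/2}DG^{1/2})^{-1/2}\big\rangle_\eta
\le e^{-2H\sqrt\gamma+o(H)} .
\label{eq:thin}
\eeq

We combine Eqs.~(\ref{eq:weyl}), (\ref{eq:beta}), (\ref{eq:mink})
and~(\ref{eq:thin}), and then let $w'$ increase to $w$, so that
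$\gamma\to t$. The result is
\beq
\liminf\frac bH\ge\frac{2(\sqrt t-t)-t\bar a}{1-t}.
\eeq
For $\bar a>0$ take $\sqrt t=y(\bar a)$. By Eq.~(\ref{eq:y}) the right side
then equals $y(\bar a)$. For $\bar a=0$ it equals $2\sqrt t/(1+\sqrt t)$,
which tends to $1$ as $t\to1$. Together with Section~\ref{sec:bound}, this
proves Result~2.

\section{\label{sec:compare}Comparison with cross-correlation statistics}

A \emph{cross-correlation test} rejects when $x^TBx>\tau$, where $B$ is
symmetric with zero diagonal blocks and $\tau$ is a number. Both $B$ and
$\tau$ may depend on the array, on $\alpha$, and on the true signal and
noise covariances. We ask only that the false alarm probability be at most
$\alpha$ under $\mathsf P_{\rm c}$. The class includes the optimal
statistic, NPMV and NPCC as they are used in~\cite{vHAR}. Throughout this
section $W=(I+G_{\rm d})^{-1}$.

\subsection{Arbitrary filters}

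Define $K_i'=K_i(I+K_i)^{-1}$, with mean $\bar K'$, and
\beq
\rho=\frac{\tr\bar K^{1/2}}{\tr(\bar K^{-1/2}\bar K')} .
\eeq
Since $\bar K/2\le\bar K'\le\bar K$ and $\bar K'\ne\bar K$, we have
$1<\rho\le2$. If all $K_i=\kappa I$, then $\rho=1+\kappa$.

\result{3} \emph{If $a/H\to\bar a\in(0,\infty)$, every sequence of
cross-correlation tests satisfies}
\beq
\limsup b/H\le y(\rho\bar a)<y(\bar a).
\eeq

At a given $N$ and a given $b/H\in(0,1)$, the exponent $a$ of the sign-flip
test is thus at least $\rho$ times that of NPCC. For signal-dominated data,
$\rho=2$ and the false alarm probability is squared. In terms of
Eq.~(\ref{eq:Nreq}), a cross-correlation test needs at least
$(\sqrt{\rho a}+\sqrt b)^2/(\sqrt a+\sqrt b)^2$ times as many pulsars.

The physical reason is that the signals which are missed have an unusually
weak Earth term. In those realizations the pulsars are quieter than
$\mathsf P_{\rm c}$ predicts. The sign-flip threshold falls accordingly,
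while a fixed threshold cannot.

For the proof, take $M$ and $\mathsf T$ from Eq.~(\ref{eq:M}), and let
$\mathsf T'=\mathcal N(0,I+G_{\rm d}+M)$. Because $B$ has zero diagonal
blocks, $x^TBx$ has the same mean $m=\tr(BM)$ under $\mathsf T$ and
$\mathsf T'$. We now apply Eq.~(\ref{eq:anti}). If $\tau\ge m$, the test
accepts with probability at least $1/200$ under $\mathsf T$, and
$b\le Hu+o(H)$ as before. If $\tau<m$, it rejects with probability at least
$1/200$ under $\mathsf T'$, and Eq.~(\ref{eq:change}) gives
\beq
a\le\tfrac12\tr f(W^{1/2}MW^{1/2})+O(\sqrt H),
\label{eq:acc}
\eeq
where $f(z)=z-\ln(1+z)$. The variance is again $O(H)$ because $W\le I$.

The function $f$ is convex with $f(0)=0$. For a unit vector $n$, the vector
$n'=W^{1/2}n$ has $|n'|\le1$, so Jensen's inequality gives
$f(n'^TMn')\le n'^Tf(M)n'$. Summing over the eigenvectors $n$ of
$W^{1/2}MW^{1/2}$, we bound the first term in Eq.~(\ref{eq:acc}) by
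\beq
\tfrac12\tr[Wf(M)]=(1-t)R(t)-\int_t^1R(t')\,dt',
\label{eq:Wf}
\eeq
where $R(t)=\frac12\tr[WG(I+tG)^{-1}]$.

To evaluate $R$, replace each $F_i$ by $(I+\theta W_{ii})^{1/2}F_i$ with
$|\theta|<1/2$. This changes $K_i$ to $K_i+\theta K_i'$, and it changes
$\Lambda(t)$ to
\beq
\Lambda_\theta(t)=\tfrac12\ln\det[I+tG^{1/2}(I+\theta W)G^{1/2}] .
\eeq
This function is concave in $\theta$, with slope $tR(t)$ at $\theta=0$.
Equation~(\ref{eq:weyl}), applied to the modified array, gives
\beq
\frac{\Lambda_\theta(t)}H\to
2\sqrt t\,\frac{\tr(\bar K+\theta\bar K')^{1/2}}{\tr\bar K^{1/2}} .
\eeq
Comparing slopes, we find $R(t)/H\to1/(\rho\sqrt t)$. Since $R$ is monotonic
we may integrate this limit, and Eq.~(\ref{eq:Wf}) equals
$H(1-u)^2/(\rho u)+o(H)$. For $y(\rho\bar a)<u<1$ this contradicts
Eq.~(\ref{eq:acc}) at large $N$. Hence $\tau\ge m$ and
$\limsup b/H\le u$. Letting $u$ decrease to $y(\rho\bar a)$ proves Result~3.

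\subsection{The standard optimal statistic}

In our variables the statistic of~\cite{Anholm} has the filter
$B=W(G-G_{\rm d})W$. For this filter the loss is more than a constant
factor.

\result{4} \emph{There is a constant $C$, depending only on the pulsar
population, such that for large $N$ and all $\alpha<1/200$ the optimal
statistic has}
\beq
b\le CN^{1/3}.
\eeq

Below, $c$ and $C$ denote positive constants that may change from line to
line. We first bound the threshold. The matrix $W^{1/2}GW^{1/2}$ is the
matrix $G$ of an array with sensitivities $K_i'\ge K_i/2$. Its $l=2$ part
has rank at most $5d$ and trace $\frac58\sum_i\tr K_i'$, so its largest
eigenvalue is at least $cN$. Subtracting $W^{1/2}G_{\rm d}W^{1/2}$ lowers
this eigenvalue by at most $1$. Under $\mathsf P_{\rm c}$ the statistic
therefore has zero mean and standard deviation at least $cN$. By
Eq.~(\ref{eq:anti}), $\alpha<1/200$ requires $\tau\ge cN$.

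Next, $x^TBx\le X\equiv x^TWGWx$. Under $\mathsf P_1$ we have
$X=\sum_k\omega_k\xi_k^2$ with independent standard normal $\xi_k$. The
$\omega_k$ are the squared singular values of $(WGW)^{1/2}(I+G)^{1/2}$. The
eigenvalue bound~(\ref{eq:decay}) holds for both $G$ and $WGW$, so Weyl's
inequality for products gives $\omega_k\le C(N^2/k^4+N/k^2)$. For
$\theta>0$ it follows that
\beq
J\equiv\sum_k\ln(1+\theta\omega_k)\le C\big[(\theta N^2)^{1/4}
+(\theta N)^{1/2}\big].
\eeq
Under the distribution $e^{J/2-\theta X/2}\,d\mathsf P_1$, the mean of $X$
is $\sum_k\omega_k/(1+\theta\omega_k)\le J/\theta$. Take
$\theta=AN^{-2/3}$, with a constant $A$ so large that $J/\theta\le\tau/2$
for large $N$. Then $X\le\tau$ has probability at least $1/2$ under this
distribution, and
\beq
\beta\ge\mathsf P_1(X\le\tau)\ge\tfrac12e^{-J/2}\ge e^{-CN^{1/3}} .
\eeq
This proves Result~4.

\section{\label{sec:issues}Issues with pulsar timing data}

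\subsection{Uneven sampling and phase shifts}

Uneven sampling and timing model fits spoil the circular symmetry of Fourier
coefficients~\cite{Ditta}. They are linear operations on a single pulsar, so
they preserve sign symmetry, and Result~1 is unaffected.

In the idealized model with independent circular Fourier coefficients, one
may replace sign flips by independent phase rotations. The orbit argument of
Section~\ref{sec:stat} is unchanged. It shows that the phase-shifted NPMV
test is most powerful among tests that are valid for all circularly
symmetric noise. These include the phase-only tests
of~\cite{Grunthal,Ditta} and the phase-shifted optimal statistic. The
sign-flip test is also in this class, and $\mathsf P_0$ is among the allowed
noises, so Result~2 holds for the phase-shifted NPMV test too.

\subsection{Unknown spectra}

The power calculation assumes that $V$ is correct. Suppose instead that $V$
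is one of $n$ candidate models. One can run the test for each at level
$\alpha/n$ and claim a detection if any of them rejects. This adds $\ln n$
to $a$, so Eq.~(\ref{eq:main}) is unchanged whenever $\ln n=o(\sqrt N)$.

\subsection{Limitations}

Clock and ephemeris errors correlate the pulsars and lie outside
$\mathcal H_0$, as does noise that is not sign symmetric. Results 2--4
assume a Gaussian background, a fixed number of basis functions and an
isotropic pulsar population. They are leading-order statements, and we have
not estimated the corrections for present arrays. In a small array a fixed
threshold with a correct noise model can be more powerful than sign flips,
whose $p$-value is never below $2^{1-N}$. Only Result~1 is exact at finite
$N$.

\section{\label{sec:concl}Summary and Conclusions}

We have determined how well a large pulsar timing array can detect a
stochastic background when its noise model is not trusted. The most powerful
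test ranks the NPMV statistic among its sign flips. Its error exponents obey
$b+\sqrt{ab}=H$, with $H$ given by Eq.~(\ref{eq:H}), and no
noise-independent test can improve on this.

In this limit, independence from the noise model comes with a gain over the
statistics now in use. The best fixed-threshold cross-correlation statistic
needs $H\ge b+\sqrt{\rho ab}$ with $1<\rho\le2$, even when it knows the
noise. For the standard optimal statistic, $b$ grows at most as $N^{1/3}$,
compared with $N^{1/2}$ for the sign-flip test. The corrections at finite
$N$, and the corresponding law for an anisotropic pulsar population, remain
to be found.

\appendix

\section{\label{app:spec}The spectrum of the Earth term}

Let $Y_1,Y_2,\dots$ be the real spherical harmonics with $l\ge2$, ordered by
$l$ and normalized to unit mean square. Let $\mu_k$ be the value of $c_l$
that belongs to $Y_k$. Then
$\Gamma_{ij}=\sum_k\mu_kY_k(\hat p_i)Y_k(\hat p_j)$ and $k^2\mu_k\to3$. The
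product $\prod_k(1+A^2/k^2)=\sinh(\pi A)/\pi A$ therefore implies
\beq
\sum_k\ln(1+z\mu_k)\sim\pi\sqrt{3z}\qquad(z\to\infty).
\label{eq:sinh}
\eeq
There are $\nu=\ell(\ell+2)-3$ harmonics with $l\le\ell$, and the remaining
sum telescopes: $\sum_{k>\nu}\mu_k=3/(\nu+3)$. Split $G=G_<+G_>$ at degree
$\ell$. Both parts are positive semidefinite, and
\beq
\mathrm{rank}\,G_<\le d\nu,\qquad \tr G_>\le\frac3\nu\sum_i\tr K_i .
\label{eq:split}
\eeq
For any array with $K_i\le I$ this gives
$\sum_{k>d\nu}\lambda_k\le3dN/\nu$, and so $\lambda_{2d\nu}\le3N/\nu^2$.
Together with $\lambda_1\le dN$ we obtain
\beq
\lambda_k\le CN/k^2 ,
\label{eq:decay}
\eeq
where $C$ depends only on $d$.

\subsection{Derivation of Eq.~(\ref{eq:weyl})}

We assume only that the $K_i$ are uniformly bounded, as
Section~\ref{sec:compare} requires. Choose $\ell$ so that
$\nu/\sqrt N\to A$. By Eq.~(\ref{eq:split}), dropping $G_>$ changes
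$\Lambda(t)$ by $O(\sqrt N/A)$.

Let $\mathbf y_i=(Y_k(\hat p_i))_{k\le\nu}$, so that $|\mathbf y_i|^2=\nu$
by the addition theorem. The nonzero eigenvalues of $G_<$ are those of
$N\mathcal C^{1/2}X\mathcal C^{1/2}$, where
\beq
\mathcal C=\mathrm{diag}(\mu_k)\otimes I_d,\quad
X=\frac1N\sum_i\mathbf y_i\mathbf y_i^T\otimes K_i .
\eeq
The mean of $X$ is $\bar X=I_\nu\otimes\bar K$. By independence, the mean
square Frobenius norm of $X-\bar X$ is $O(\nu^2/N)=O(1)$.

For fixed $\epsilon\in(0,1)$, the number of eigenvalues of $X-\bar X$ that
exceed $\epsilon\lambda_{\min}(\bar K)$ in magnitude is thus bounded in
probability. Hence $X$ differs by a matrix of bounded rank from a matrix
that lies between $(1-\epsilon)\bar X$ and $(1+\epsilon)\bar X$. The
eigenvalues entering the determinant are $O(N)$, so by interlacing this
perturbation changes its logarithm by $O(\ln N)$.

Let $\kappa_1,\dots,\kappa_d$ be the eigenvalues of $\bar K$. Up to errors
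$O(\sqrt N/A)+O(\ln N)$, we conclude that $2\Lambda(t)$ lies between the two
sums
\beq
\sum_{n=1}^d\sum_{k=1}^\infty\ln[1+(1\pm\epsilon)tN\kappa_n\mu_k] .
\eeq
Extending the inner sum beyond $\nu$ has contributed another
$O(\sqrt N/A)$. Applying Eq.~(\ref{eq:sinh}), and then letting $A\to\infty$
and $\epsilon\to0$, gives
$2\Lambda(t)/\sqrt N\to\pi\sqrt{3t}\,\tr\bar K^{1/2}$. This is
Eq.~(\ref{eq:weyl}).

\subsection{Derivation of Eq.~(\ref{eq:lev})}

Under $\mathsf P_1$ we have $x_i=F_ie_i+\zeta_i$, with independent standard
normal vectors $\zeta_i$. The block $Q_{ii}$ is the covariance of $F_ie_i$
conditional on $x$. Since $\|F_i\|\le1$, it follows that
$\tr Q_{ii}\le\langle|\hat e-e_i|^2\rangle$ for any estimator $\hat e$.

Divide the sky into finitely many cells of positive area, within each of
which $1-\Gamma_{ij}\le\epsilon$. Let the sums below run over the $n$
pulsars in the cell of pulsar $i$, and put $E=\sum_jK_j$. By the law of
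large numbers, in every cell $n\to\infty$ and eventually
$E\ge\frac12n\lambda_{\min}(\bar K)I$. The estimator
$\hat e=E^{-1}\sum_jF_j^Tx_j$ has error
\beq
\hat e-e_i=E^{-1}\sum_jK_j(e_j-e_i)+E^{-1}\sum_jF_j^T\zeta_j .
\eeq
The first term has root mean square at most
$2\sqrt{2d\epsilon}/\lambda_{\min}(\bar K)$. The second has mean square
$\tr E^{-1}\to0$. These bounds are uniform in $i$, and $\epsilon$ is
arbitrary.

\section{\label{app:thin}Randomly thinned arrays}

Here we derive Eq.~(\ref{eq:thin}). We use the following form of Talagrand's
concentration inequality (Theorem 6.10 of~\cite{BLM}). Let the $\eta_i$ be
independent with values in $[0,1]$, and let $\phi$ be convex with Euclidean
Lipschitz constant $L_\phi$. Then, for $z>0$,
\beq
\mathrm{Prob}(\phi>\langle\phi\rangle+z)\le e^{-z^2/2L_\phi^2}.
\label{eq:tal}
\eeq

Fix $\epsilon\in(0,1)$, and let $\Pi$ project onto the eigenvectors of $G$
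with eigenvalue at least $\epsilon$. Its rank is
$n\le2\Lambda(1)/\ln(1+\epsilon)=O(H)$. Since $\Pi\le(1+1/\epsilon)Q$,
Eq.~(\ref{eq:lev}) gives $\delta\equiv\max_i\tr\Pi_{ii}\to0$.

Let $\Delta$ be block diagonal with blocks $z_iI$. Using
$2z_iz_j\le z_i^2+z_j^2$ and $\sum_j\|\Pi_{ij}\|_F^2=\tr\Pi_{ii}$, we find
\beq
\|\Pi\Delta\Pi\|_F^2=\sum_{i,j}z_iz_j\|\Pi_{ij}\|_F^2\le\delta\sum_iz_i^2 .
\eeq
The function $\phi(\eta)=\|\Pi(D-I)\Pi\|_F$ is therefore convex with
$L_\phi\le\sqrt\delta/q$. Its mean square is
\beq
\langle\phi^2\rangle=\frac{1-q}q\sum_i\|\Pi_{ii}\|_F^2
\le\frac{\delta n}q=o(H).
\eeq
By Eq.~(\ref{eq:tal}), the event $\phi^2>\epsilon^3H$ has probability at
most $\exp(-q^2\epsilon^3H/4\delta)$ for large $N$. This is eventually
smaller than $e^{-CH}$ for every $C$. The determinant in
Eq.~(\ref{eq:thin}) is at least $1$, so this event makes a negligible
contribution.

On the complementary event, $\Pi(D-I)\Pi$ has at most
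$k_0=\lfloor\epsilon H\rfloor$ eigenvalues below $-\epsilon$. Adding a
positive semidefinite matrix of rank at most $k_0$ to $\Pi D\Pi$ then makes
it at least $(1-\epsilon)\Pi$. We compress $G^{1/2}DG^{1/2}$ to the range of
$\Pi$ and use interlacing to obtain
\begin{multline}
\tfrac12\ln\det(I+\gamma G^{1/2}DG^{1/2})\\
\ge\tfrac12\sum_{k_0<k\le n}\ln[1+\gamma(1-\epsilon)\lambda_k].
\end{multline}
The right side is $\Lambda(\gamma(1-\epsilon))$ with two groups of terms
omitted.

For $k\le k_0$ we use
$1+\gamma\lambda\le(1+\gamma\epsilon\lambda)/\epsilon$. These terms total at
most $\frac12k_0\ln(1/\epsilon)+\Lambda(\gamma\epsilon)$. For $k>n$ we have
$\lambda_k<\epsilon$, so
$\lambda_k\le\epsilon\ln(1+\lambda_k/\epsilon)/\ln2$. These terms total at
most $\gamma\epsilon\Lambda(1/\epsilon)/\ln2$. By Eq.~(\ref{eq:weyl}) both
totals are $O(\sqrt\epsilon H)+o(H)$. Letting $N\to\infty$ and then
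$\epsilon\to0$ proves Eq.~(\ref{eq:thin}).

\section{Two inequalities for Gaussian data}

For completeness we derive two standard estimates. Let
$\mathsf T=\mathcal N(0,V_1)$ and $\mathsf P=\mathcal N(0,V_2)$, and let
$v_k$ be the eigenvalues of $V_2^{-1}V_1$. Under $\mathsf T$, the variable
$\ln(d\mathsf T/d\mathsf P)$ has mean and variance
\beq
\mathcal D=\tfrac12\sum_k(v_k-1-\ln v_k),\quad
\mathcal V=\tfrac12\sum_k(v_k-1)^2 .
\eeq
By Chebyshev's inequality it exceeds $\mathcal D+\sqrt{2\mathcal V/c}$ with
probability at most $c/2$. Any decision $\mathcal E$ with
$\mathsf T(\mathcal E)\ge c$ therefore has
\beq
\mathsf P(\mathcal E)\ge\tfrac c2
\exp\big(-\mathcal D-\sqrt{2\mathcal V/c}\big).
\label{eq:change}
\eeq

Next let $X=\sum_k\omega_k(\xi_k^2-1)$ be a centered Gaussian quadratic form
with unit variance, so that $2\sum_k\omega_k^2=1$. Then
$\langle X^4\rangle=3+48\sum_k\omega_k^4\le15$. H\"older's inequality gives
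$\langle|X|\rangle\ge15^{-1/2}$, so the positive part of $X$ has mean at
least $0.129$. By the Cauchy-Schwarz inequality this mean is at most
$1/20+\mathrm{Prob}(X\ge1/20)^{1/2}$. The same holds for $-X$, and hence
\beq
\mathrm{Prob}(\pm X\ge1/20)\ge1/200 .
\label{eq:anti}
\eeq
In particular, every Gaussian quadratic form is at least its mean with
probability at least $1/200$, and likewise at most its mean.

\begin{thebibliography}{99}

\bibitem{HD} R.~W. Hellings and G.~S. Downs, Astrophys. J. Lett.
\textbf{265}, L39 (1983).

\bibitem{NG15} G. Agazie \emph{et al.}, Astrophys. J. Lett. \textbf{951},
L8 (2023).

\bibitem{Anholm} M. Anholm, S. Ballmer, J.~D.~E. Creighton, L.~R. Price and
X. Siemens, Phys. Rev. D \textbf{79}, 084030 (2009), arXiv:0809.0701.

\bibitem{Chamberlin} S.~J. Chamberlin \emph{et al.}, Phys. Rev. D
\textbf{91}, 044048 (2015).

\bibitem{vHAR} R. van Haasteren, B. Allen and J.~D. Romano, \emph{Optimal
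robust detection statistics for pulsar timing arrays}, arXiv:2509.06489.

\bibitem{Hazboun} J.~S. Hazboun, P.~M. Meyers, J.~D. Romano, X. Siemens and
A.~M. Archibald, Phys. Rev. D \textbf{108}, 104050 (2023).

\bibitem{Cornish} N.~J. Cornish and L. Sampson, Phys. Rev. D \textbf{93},
104047 (2016), arXiv:1512.06829.

\bibitem{Taylor} S.~R. Taylor \emph{et al.}, Phys. Rev. D \textbf{95},
042002 (2017), arXiv:1606.09180.

\bibitem{Grunthal} K. Grunthal, E. Thrane, R. van Haasteren, D.~J. Champion
and M. Kramer, \emph{Not just a phase: detecting nanohertz gravitational
waves from phase alone}, arXiv:2610.06178.

\bibitem{Ditta} A. Ditta \emph{et al.}, \emph{A phase-coherence statistic
with a distribution-free null for pulsar timing arrays and its application
to the NANOGrav 15-year data}, arXiv:2612.20464.

\bibitem{LS} E.~L. Lehmann and C. Stein, Ann. Math. Stat. \textbf{20}, 28
(1949).

\bibitem{Koning} N.~W. Koning, \emph{Measuring evidence against
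exchangeability and group invariance with e-values}, arXiv:2310.01153.

\bibitem{Hoeffding52} W. Hoeffding, Ann. Math. Stat. \textbf{23}, 169
(1952).

\bibitem{Dobriban} E. Dobriban, \emph{Consistency of invariance-based
randomization tests}, arXiv:2104.12260.

\bibitem{Gair} J. Gair, J.~D. Romano, S. Taylor and C.~M.~F. Mingarelli,
Phys. Rev. D \textbf{90}, 082001 (2014).

\bibitem{Roebber} E. Roebber and G. Holder, Astrophys. J. \textbf{835}, 21
(2017), arXiv:1609.06758.

\bibitem{LR} E.~L. Lehmann and J.~P. Romano, \emph{Testing Statistical
Hypotheses}, 3rd ed. (Springer, 2005), Theorem 4.3.1.

\bibitem{Chernoff} H. Chernoff, Ann. Math. Stat. \textbf{23}, 493 (1952).

\bibitem{Blahut} R.~E. Blahut, IEEE Trans. Inf. Theory \textbf{20}, 405
(1974).

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
Inequalities} (Oxford University Press, 2013).

\end{thebibliography}

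\end{document}
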